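\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\oS}{\overline{\mathcal S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\overline{a}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[Rank-based diffusions through quantiles]{A short proof of the large deviations principle for rank-based diffusions}
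\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Large Deviations Principle (LDP) of Dembo, Shkolnikov, Varadhan and Zeitouni for diffusions whose drift and diffusion coefficients depend on their ranks, with the same explicit rate function. The particles are tilted according to rank rather than position. For any square-integrable tilt, an energy estimate shows that the limiting porous medium equation has at most one solution. Written for the quantile function, this equation is a forced gradient flow of a convex functional on $L^2(0,1)$, which gives existence and regularity. These two facts replace both the parabolic regularity theory and the approximation of paths in the original argument. The proof also works under weaker assumptions on the coefficients and on the initial data.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

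Consider $N$ particles on the line, of which the $j$-th from the left moves as a Brownian motion with drift $b(j/N)$ and variance rate $\sigma(j/N)^2$. Let $\rho^N(t)=\frac1N\sum_i\delta_{X_i(t)}$ be their empirical measure, and write $F_\alpha$ for the cumulative distribution function (CDF) of a probability measure $\alpha$. The dynamics are then
\begin{equation}\label{sde}
\dd X_i(t)=b(r_i(t))\,\dd t+\sigma(r_i(t))\,\dd W_i(t),\qquad r_i(t):=F_{\rho^N(t)}(X_i(t)),
\end{equation}
with independent standard Brownian motions $W_1,\dots,W_N$. Bass and Pardoux \cite{bp} proved that \eqref{sde} has a weak solution, unique in law, and such systems serve as models of equity markets \cite{bfk,fe}. As $N\to\infty$, the CDF of $\rho^N(t)$ converges to the solution of the porous medium equation with convection
\begin{equation}\label{PME}
R_t=(A(R)R_x)_x-b(R)R_x,\qquad A:=\tfrac12\sigma^2 .
\end{equation}
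See \cite{sh,jr} for this law of large numbers and \cite{ks} for the fluctuations. The corresponding LDP is due to Dembo, Shkolnikov, Varadhan and Zeitouni \cite{dsvz}, and our purpose is to give a simpler proof of it. We first recall their setting, with $T>0$ fixed and $\rr_T:=[0,T]\times\rr$.

\begin{definition}
Let $M_1(\rr)$ be the set of probability measures on $\rr$, with the L\'evy--Prokhorov metric $d_L$, and let $\CC=C([0,T],M_1(\rr))$ carry the associated uniform metric. For $\iota\in[0,1]$, the set $M_1^{(\iota)}(\rr)$ consists of the measures with a finite moment of order $1+\iota$ and a density in $L^{q_0}(\rr)$ for some $q_0>1$.
\end{definition}

\begin{asmp}\label{main_ass}
\ \newline
(a) $A$ is Lipschitz on $[0,1]$, with $0<\ua\le A\le\oa$.
\newline
(b) $b$ is continuous on $[0,1]$.
\newline
(c) The measures $\rho^N(0)$ are deterministic, have uniformly bounded first absolute moments, and converge weakly to some $\rho_0\in M_1^{(\iota)}(\rr)$, where $\iota\in[0,1]$.
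\end{asmp}

To a path $\gamma\in\CC$ we attach the function $R(t,x)=F_{\gamma(t)}(x)$. Its derivatives are taken in the sense of distributions, $m$ is Lebesgue measure on $\rr_T$, and $0/0=0$. We write $\oS$ for the smooth functions on $\rr_T$ that are Schwartz in $x$. As is implicit in \cite{dsvz}, the bounds on such a function and its derivatives are uniform in $t$.

\begin{definition}\label{def_J}
A path $\gamma\in\CC$ is in $\cA_{\iota,\rho_0}$ if $\gamma(0)=\rho_0$, the function $R$ is continuous, $\int_0^T\!\int|x|^{1+\iota}\,\dd\gamma(t)\,\dd t<\infty$, and $t\mapsto\int g(t,\cdot)\,\dd\gamma(t)$ is absolutely continuous for each $g\in\oS$. We write $R\in\FF_q$ if
\[
R_t,\,R_{xx}\in L^q(\rr_T),\qquad R_x\in L^3(\rr_T),\qquad \frac{R_t^2}{R_x},\,\frac{R_{xx}^2}{R_x}\in L^1(\rr_T).
\]
If $\gamma\in\cA_{\iota,\rho_0}$ and $R\in\FF_{3/2}$, we set
\begin{equation}\label{J}
J(\gamma)=J_{\iota,\rho_0}(\gamma):=\frac14\int_{\rr_T}\frac{\big(R_t-(A(R)R_x)_x+b(R)R_x\big)^2}{A(R)R_x}\,\dd m .
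\end{equation}
For all other paths, $J(\gamma):=\infty$.
\end{definition}

\begin{thm}\label{main_thm}
If Assumption \ref{main_ass} holds, then $\{\rho^N\}$ satisfies the LDP in $\CC$ at speed $N$, with the good rate function $J_{\iota,\rho_0}$.
\end{thm}

\begin{rmk}
The main result of \cite{dsvz}, Theorem 1.4 there, is the special case in which $\iota=1$, the functions $b$ and $A'$ are Lipschitz, and the second moments of $\rho^N(0)$ are bounded.
\end{rmk}

We know of no proof of this LDP other than the one in \cite{dsvz}, which has two long parts. The first shows that paths of finite cost lie in $\FF_{3/2}$. It uses Krylov's estimates, $L^p$ theory for parabolic equations with non-smooth coefficients, Aronson's bounds and Dirichlet forms. The second is the lower bound, obtained by tilting with a bounded Lipschitz function of the \emph{position}. This requires a two-stage approximation of the path, a coupling of different initial conditions, an exclusion of atoms, and a uniqueness theorem proved by duality.

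We tilt instead by a function of the \emph{rank}. The tilted system is again rank-based, with a drift $v(t,u)$ at time $t$ and normalized rank $u$, where $v$ is square-integrable on $Q_T:=(0,T)\times(0,1)$. Its limiting equation is
\begin{equation}\label{PDEtilt}
R_t+V(t,R)_x=\Sigma(R)_{xx},\qquad R(0,\cdot)=F_{\rho_0},
\end{equation}
where $V(t,r):=\int_0^rv(t,u)\,\dd u$ and $\Sigma(r):=\int_0^rA(u)\,\dd u$. This equation makes sense in distributions for every $\gamma\in\CC$, with or without atoms. All the analysis we need is contained in the next theorem.

\begin{thm}\label{pde_thm}
Let Assumption \ref{main_ass}(a) hold and let $\rho_0\in M_1^{(\iota)}(\rr)$, $\iota\in[0,1]$. For each $v\in L^2(Q_T)$, exactly one path $\gamma^v\in\CC$ solves \eqref{PDEtilt}. This path lies in $\cA_{\iota,\rho_0}$, and $R\in\FF_q$ for all $q\in[1,\frac32]$.
\end{thm}

Since $v$ is arbitrary, every path of finite cost is reached by a single change of measure, and no path has to be approximated. The regularity has a simple source. Formally, the quantile function $Y(t,\cdot)=R(t,\cdot)^{-1}$ solves
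\[
Y_t=v-\big(A(u)/Y_u\big)_u ,
\]
which is the gradient flow in $L^2(0,1)$, forced by $v$, of the convex functional $-\int_0^1A\log Y_u\,\dd u$. Along such a flow, both the velocity and the gradient are square-integrable. In the variable $x$, this gives the conditions that define $\FF_q$. Theorem \ref{pde_thm} also contains the regularity statement of \cite[Theorem 1.7]{dsvz}, because a tilt $h(t,x)A(R)R_x$ corresponds to $v(t,u)=-A(u)h(t,Y(t,u))$.

Several ingredients come from earlier work. The scheme of exponential martingales, Riesz representation and Girsanov tilting goes back to \cite{dg,kov} and is also that of \cite{dsvz}. Jourdain and Reygner \cite{jr} studied \eqref{PME} through quantile functions, and proved the law of large numbers without using continuity of $R$. Brenier \cite{bre} recast scalar conservation laws as monotone evolutions of quantiles in $L^2$, and noted formally, in Section 4 of that paper, that $-\int\log Y_u$ produces linear viscosity. This is the one-dimensional form of the entropy gradient flow of \cite{jko}, whose links with large deviations are explored in \cite{adpz,fa,gnp}. Lemma \ref{lem_flow} below is a case of a theorem of Brezis \cite{brz}, and we include its short proof. The uniqueness argument combines the classical $H^{-1}$ energy method with a Stampacchia truncation. Matching the two large deviations bounds through well-posedness for $L^2$ controls is also the strategy of Fehrman and Gess \cite{fg} for the zero range process.

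\section{Outline: proofs of Theorems \ref{main_thm} and \ref{pde_thm}}\label{sec_outl}

We reduce both theorems to four propositions, proved in Sections \ref{sec_exist}--\ref{sec_lower}. The first two are analytic and the last two probabilistic. Apart from the existence of the particle system, only textbook results are used.

We write $(\alpha,g)=\int g\,\dd\alpha$, and $B(\gamma,\delta)$ for an open ball in $\CC$. The norm and inner product of $\hh:=L^2(0,1)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Integrals over $Q_T$ are with respect to $\dd u\,\dd t$, and $A$, $b$, $\sigma$ are then functions of $u$.

The quantile function $Y(u)=\inf\{x:F(x)\ge u\}$ of a CDF $F$ satisfies $Y(u)\le x$ if and only if $u\le F(x)$. Thus $Y$ has law $\dd F$ under Lebesgue measure on $(0,1)$. Let $k\in L^1(0,1)$ and $K(r)=\int_0^rk$. By Fubini's theorem,
\begin{equation}\label{q1}
\int_0^1k(u)f(Y(u))\,\dd u=-\int_\rr f'(x)K(F(x))\,\dd x,\qquad f\in C_c^\infty(\rr).
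\end{equation}
If $F$ is absolutely continuous, then $F(Y(u))=u$. Hence, for bounded Borel $f$,
\begin{equation}\label{q2}
\int_0^1k\,f(Y)\,\dd u=\int_\rr f\,k(F)F'\,\dd x,\qquad\text{and so}\qquad K(F)'=k(F)F'.
\end{equation}
Finally, $\{x:u\le F(x)<u'\}=[Y(u),Y(u'))$ for $0<u<u'<1$. Therefore, for any $F$ and any Borel $\psi\ge0$ with $\psi(0)=\psi(1)=0$,
\begin{equation}\label{q3}
\int_\rr\psi(F(x))\,\dd x=\int_{(0,1)}\psi\,\dd Y .
\end{equation}
Given $\gamma\in\CC$, we denote by $Y(t,\cdot)$ the quantile function of $R(t,\cdot)$. We also put $F_0=F_{\rho_0}$ and denote its quantile function by $Y_0$.

\begin{definition}
For $v\in L^2(Q_T)$, $\gamma\in\CC$ and $f\in C_c^\infty(\rr_T)$, which need not vanish at $t=0,T$, let
\begin{align}
\Phi^v_f(\gamma):={}&\int_\rr\big[f(T,\cdot)R(T,\cdot)-f(0,\cdot)F_0\big]\dd x-\int_{\rr_T}f_tR\,\dd m\nonumber\\
&+\int_{Q_T}\big[v\,f(t,Y)+A\,f_x(t,Y)\big],\label{Phi}\\
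\Lambda^v_f(\gamma):={}&\Phi^v_f(\gamma)-\int_{Q_T}A\,f(t,Y)^2,\qquad\quad I^v(\gamma):=\sup_f\Lambda^v_f(\gamma).\nonumber
\end{align}
\end{definition}

By \eqref{q1}, the last integral in \eqref{Phi} equals $-\int_{\rr_T}[f_xV(t,R)+f_{xx}\Sigma(R)]\,\dd m$. Since $t\mapsto R(t,\cdot)$ is continuous in $L^1_{loc}(\rr)$, the path $\gamma$ solves \eqref{PDEtilt} if and only if $\Phi^v_f(\gamma)=0$ for all $f$.

The next two propositions, stated under the hypotheses of Theorem \ref{pde_thm}, together make up that theorem.

\begin{prop}\label{prop_exist}
Equation \eqref{PDEtilt} has a solution $\gamma\in\cA_{\iota,\rho_0}$ with $R\in\FF_q$ for all $q\in[1,\frac32]$.
\end{prop}

\begin{prop}\label{prop_unique}
Equation \eqref{PDEtilt} has at most one solution in $\CC$.
\end{prop}

From now on Assumption \ref{main_ass} is in force, and we set $\EE(v):=\frac14\int_{Q_T}(v-b)^2/A$.

\begin{cor}\label{cor_rate}
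We have $I^b=J$. This function is finite exactly on the paths $\gamma^v$, $v\in L^2(Q_T)$, and $J(\gamma^v)=\EE(v)$.
\end{cor}

\begin{proof}
For $\gamma=\gamma^v$, Theorem \ref{pde_thm} and \eqref{q2} give $R_t-(A(R)R_x)_x=-v(t,R)R_x$. Inserting this in \eqref{J} and using \eqref{q2} again, we get $J(\gamma^v)=\EE(v)$.

Suppose that $I^b(\gamma)<\infty$. Optimizing over multiples of $f$ gives
\[
\Phi^b_f(\gamma)^2\le4I^b(\gamma)\int_{Q_T}A\,f(t,Y)^2 .
\]
By the Riesz representation theorem, there is $w\in L^2(Q_T)$ with $\int_{Q_T}w^2/A\le4I^b(\gamma)$ and $\Phi^b_f(\gamma)=-\int_{Q_T}w\,f(t,Y)$ for all $f$. The last identity says that $\Phi^{b+w}_f(\gamma)=0$. Hence $\gamma=\gamma^{b+w}$ and $J(\gamma)=\EE(b+w)\le I^b(\gamma)$.

Suppose now that $J(\gamma)<\infty$. By \eqref{J}, we can write $\Sigma(R)_{xx}-R_t=kR_x$ with $\int_{\rr_T}k^2R_x\,\dd m<\infty$. Since $Y(t,\cdot)$ has law $R_x\,\dd x$ for a.e.\ $t$, the function $v(t,u):=k(t,Y(t,u))$ is in $L^2(Q_T)$, and \eqref{q1} gives $V(t,R)_x=kR_x$. Hence $\gamma=\gamma^v$, and for every $f$,
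\[
\Lambda_f^b(\gamma)=\int_{Q_T}\big[(b-v)f(t,Y)-A\,f(t,Y)^2\big]\le\EE(v)=J(\gamma).\qedhere
\]
\end{proof}

We state the upper bound for general rank-dependent drifts, so that it also supplies the law of large numbers needed for the lower bound. A function on $[0,T]\times(0,1]$ is called an \emph{$N$-step function} if it is constant in $u$ on each interval $(\frac{j-1}N,\frac jN]$. We write $A^N(u)=A(\lceil Nu\rceil/N)$, and similarly $b^N$ and $\sigma^N$.

\begin{prop}\label{prop_upper}
Let $v^N$ be deterministic $N$-step functions with $v^N\to v$ in $L^2(Q_T)$. Let $\rho^N$ be the empirical measure of any weak solution of
\begin{equation}\label{sde_v}
\dd X_i(t)=v^N(t,r_i(t))\,\dd t+\sigma(r_i(t))\,\dd W_i(t),
\end{equation}
with initial data as in Assumption \ref{main_ass}(c). Then:
\newline
(a) $\{\rho^N\}$ is exponentially tight in $\CC$.
\newline
(b) $I^v$ is lower semicontinuous, and $\limsup_N\frac1N\log\pp(\rho^N\in\KK)\le-\inf_{\KK}I^v$ for each closed $\KK\subset\CC$.
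\newline
(c) $\rho^N\to\gamma^v$ in probability.
\end{prop}

\begin{prop}\label{prop_lower}
For the system \eqref{sde}, any $v\in L^2(Q_T)$ and any $\delta>0$,
\[
\liminf_{N\to\infty}\frac1N\log\pp\big(\rho^N\in B(\gamma^v,\delta)\big)\ge-\EE(v).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Apply Proposition \ref{prop_upper} with $v^N=b^N$ and $v=b$. Since $I^b=J$, we obtain exponential tightness, lower semicontinuity of $J$, and the upper bound. Proposition \ref{prop_lower} and Corollary \ref{cor_rate} give the lower bound for open sets. A rate function for which an exponentially tight sequence satisfies the lower bound is good \cite[Lemma 1.2.18]{dz}.
\end{proof}

\section{Proof of Proposition \ref{prop_exist}}\label{sec_exist}

We begin with the existence of forced gradient flows of convex functionals. The statement is a case of \cite[Th\'eor\`eme 3.6]{brz}, and the limit in the proof is identified as in the variational principle of Brezis and Ekeland \cite{be}.

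\begin{lemma}\label{lem_flow}
Let $G:\hh\to(-\infty,\infty]$ be convex, lower semicontinuous, bounded below and somewhere finite. Set $H(z)=\sup_\zeta[\langle\zeta,z\rangle-G(\zeta)]$. For each $v\in L^2(0,T;\hh)$ there is $\xi\in L^2(0,T;\hh)$ such that $Z(t):=\int_0^t(v-\xi)\,\dd s$ has the following properties:
\newline
(i) $H(Z(t))<\infty$ for every $t\in[0,T]$;
\newline
(ii) for a.e.\ $t$, the supremum defining $H(Z(t))$ is attained at $\zeta=\xi(t)$.
\end{lemma}

\begin{proof}
For $\lambda\in(0,1]$ let $H_\lambda(z)=\max_\zeta[\langle\zeta,z\rangle-G(\zeta)-\frac\lambda2\|\zeta\|^2]$. By strong concavity, the maximizer is unique and Lipschitz in $z$, and it equals $\nabla H_\lambda(z)$. We can therefore solve the ordinary differential equation
\[
Z_\lambda'=v-\xi_\lambda,\qquad\xi_\lambda:=\nabla H_\lambda(Z_\lambda),\qquad Z_\lambda(0)=0 .
\]
The chain rule gives
\[
H_\lambda(Z_\lambda(t))+\int_0^t\|Z_\lambda'\|^2\,\dd s=H_\lambda(0)+\int_0^t\langle v,Z'_\lambda\rangle\,\dd s .
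\]
Here $H_\lambda(0)\le-\inf G$. Testing with one fixed $\zeta$ gives $H_\lambda(z)\ge-C(1+\|z\|)$, and $\|Z_\lambda(t)\|^2\le T\int_0^t\|Z'_\lambda\|^2\,\dd s$. Hence both terms on the left are bounded, uniformly in $\lambda$ and $t$.

Along some sequence $\lambda\downarrow0$, it follows that $\xi_\lambda\to\xi$ weakly in $L^2(0,T;\hh)$, and so $Z_\lambda(t)\to Z(t)$ weakly for every $t$. Testing $H_\lambda$ with each fixed $\zeta$, we get $H(Z(t))\le\liminf H_\lambda(Z_\lambda(t))<\infty$, which is (i).

Next, $H_\lambda(Z_\lambda)+G(\xi_\lambda)\le\langle\xi_\lambda,Z_\lambda\rangle=\langle v-Z_\lambda',Z_\lambda\rangle$, so
\[
\int_0^T\big[H_\lambda(Z_\lambda)+G(\xi_\lambda)\big]\dd t+\frac12\|Z_\lambda(T)\|^2\le\int_0^T\langle v,Z_\lambda\rangle\,\dd t .
\]
We pass to the limit using Fatou's lemma and the weak lower semicontinuity of convex lower semicontinuous functionals, and find
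\[
\int_0^T\big[H(Z)+G(\xi)\big]\dd t\le\int_0^T\langle v,Z\rangle\,\dd t-\frac12\|Z(T)\|^2=\int_0^T\langle\xi,Z\rangle\,\dd t .
\]
Since $H(Z)+G(\xi)\ge\langle\xi,Z\rangle$ pointwise, equality holds for a.e.\ $t$. This is (ii).
\end{proof}

The rest of the proof has four steps. We choose $G$ in Step 1, obtain a path $\gamma$ in Step 2, and compute the derivatives of $R$ in Steps 3 and 4.

\step{1} Write each element of $\hh$ as $\varphi'$ with $\varphi(0)=0$, and set
\[
G(\varphi'):=\int_{(0,1)}\varphi\,\dd Y_0-\int_0^1A\log\varphi\,\dd u\qquad\text{if $\varphi\ge0$ and $\varphi(1)=0$},
\]
with $G(\varphi'):=\infty$ otherwise. Formally, $H(z)$ is then $-\int A\log(Y_0+z)_u\,\dd u$ up to a constant, but we only use the definition of $H$ as a supremum.

The functional $G$ is convex. Convergence of $\varphi'$ in $\hh$ implies uniform convergence of $\varphi$, so $G$ is lower semicontinuous by Fatou's lemma. It is finite for $\varphi_\star(u)=u(1-u)$, because \eqref{q3} and the first moment of $\rho_0$ give $\int\varphi_\star\,\dd Y_0=\int F_0(1-F_0)\,\dd x<\infty$.

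To bound $G$ below, put $c=A(F_0)F_0'\in L^{q_0}(\rr)$. Whenever $G(\varphi')<\infty$, the identities \eqref{q2}, \eqref{q3} and the inequality $c\log s-s\le c\log^+c$ yield
\[
-G(\varphi')=\int_\rr\big[c\log\varphi(F_0)-\varphi(F_0)\big]\dd x\le\int_\rr c\log^+c\,\dd x<\infty .
\]
Thus Lemma \ref{lem_flow} applies. With the resulting $\xi\in L^2(Q_T)$, we define
\begin{equation}\label{Ydef}
Y(t,u):=Y_0(u)+Z(t,u)=Y_0(u)+\int_0^t(v-\xi)(s,u)\,\dd s .
\end{equation}

\step{2} Let $\LL_t(\varphi)=\langle\varphi',Z(t)\rangle-G(\varphi')$, so that $\sup\LL_t=H(Z(t))$. If $G(\varphi')<\infty$, $\psi\in C_c^\infty(0,1)$ and $\varphi+s\psi\ge0$, then integration by parts gives
\begin{equation}\label{var}
\LL_t(\varphi+s\psi)=\LL_t(\varphi)+s\int_0^1\psi'\,Y(t,\cdot)\,\dd u+\int_0^1A\log\Big(1+\frac{s\psi}{\varphi}\Big)\dd u .
\end{equation}
Take $\varphi=\varphi_\star$ and a non-zero $\psi\ge0$, and let $s\to\infty$. The last integral diverges, while the left side stays bounded above by (i). Hence $\int_0^1\psi'\,Y(t,\cdot)\,\dd u<0$. So for \emph{every} $t$, the function $Y(t,\cdot)$ agrees a.e.\ with a strictly increasing one, that is, with the quantile function of an atomless measure $\gamma(t)$.

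Since $Z\in C([0,T],\hh)$ and $Z(0)=0$, we have $\gamma\in\CC$ and $\gamma(0)=\rho_0$. Weak convergence to an atomless limit implies uniform convergence of the CDFs, so $R$ is continuous on $\rr_T$. Since $Y_0\in L^{1+\iota}(0,1)$ and $1+\iota\le2$, the moments of order $1+\iota$ of $\gamma(t)$ are bounded in $t$. Finally, let $g$ be smooth with $g$, $g_t$, $g_x$ bounded. The chain rule, applied to \eqref{Ydef} for fixed $u$, gives
\begin{equation}\label{chain}
(\gamma(t),g(t,\cdot))=(\rho_0,g(0,\cdot))+\int_0^t\!\!\int_0^1\big[g_s(s,Y)+(v-\xi)\,g_x(s,Y)\big]\dd u\,\dd s .
\end{equation}
The right side is absolutely continuous in $t$. We have shown that $\gamma\in\cA_{\iota,\rho_0}$.

\step{3} Fix $t$ as in (ii), drop it from the notation, and set $\varphi(u)=\int_0^u\xi$. Then $\varphi$ maximizes $\LL_t$. In particular $G(\varphi')<\infty$, so $\varphi$ is non-negative, positive a.e., and zero at $0$ and $1$.

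If $\psi$ is supported in the open set $\{\varphi>0\}$, then \eqref{var} holds for small $s$ of either sign, and its derivative at $s=0$ vanishes. This says that $\int\psi\,\dd Y=\int A\psi/\varphi\,\dd u$. Consequently
\[
\varphi\,\dd Y=A\,\dd u\qquad\text{on }(0,1),
\]
since both measures vanish on $\{\varphi=0\}$. Given $x$, let $r=R(x)$ and note that $\{R<r\}\subset(-\infty,x]\subset\{R\le r\}$. Applying \eqref{q3} to $\varphi\mathbf 1_{[0,r)}$ and to $\varphi\mathbf 1_{[0,r]}$, we find
\[
\int_{-\infty}^x\varphi(R(y))\,\dd y=\Sigma(R(x)).
\]
Thus $R$ is $C^1$ in $x$, with $\Sigma(R)_x=\varphi(R)$. Put $p=\varphi/A$. Then \eqref{q2} gives
\begin{equation}\label{space}
R_x=p(R),\qquad R_{xx}=p_u(R)\,R_x,\qquad\Sigma(R)_{xx}=\xi(R)\,R_x .
\end{equation}
Moreover, $|\varphi|\le\|\xi\|$ and $A$ is Lipschitz and bounded below, so $\|p\|+\|p_u\|\le C\|\xi\|$ with $C$ depending only on $A$.

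\step{4} For $f\in C_c^\infty((0,T)\times\rr)$, take $g(t,x)=\int_x^\infty f(t,y)\,\dd y$ and $t=T$ in \eqref{chain}. This gives $0=\int_{\rr_T}f_tR\,\dd m+\int_{Q_T}(\xi-v)f(t,Y)$. By \eqref{q2} and \eqref{space},
\[
R_t=(\xi-v)(t,R)\,R_x=\Sigma(R)_{xx}-V(t,R)_x ,
\]
so $\gamma$ solves \eqref{PDEtilt}. By \eqref{q2} once more,
\[
\int_{\rr_T}R_x^3\,\dd m=\int_{Q_T}p^2,\qquad\int_{\rr_T}\frac{R_{xx}^2}{R_x}\,\dd m=\int_{Q_T}p_u^2,\qquad\int_{\rr_T}\frac{R_t^2}{R_x}\,\dd m=\int_{Q_T}(\xi-v)^2 ,
\]
and all three integrals are finite. Each of $R_t$ and $R_{xx}$ is therefore the product of a function in $L^2(\rr_T)$ with $R_x^{1/2}\in L^2(\rr_T)\cap L^6(\rr_T)$. By H\"older's inequality, both lie in $L^q(\rr_T)$ for $1\le q\le\frac32$. \qed

\section{Proof of Proposition \ref{prop_unique}}\label{sec_unique}

Let $R$ and $\widetilde R$ be the CDFs of two solutions, and put
\[
P=\Sigma(R)-\Sigma(\widetilde R),\qquad\Gamma=V(t,R)-V(t,\widetilde R).
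\]
Note that $|P|\le\oa$ and $|\Gamma(t,x)|\le\|v(t)\|$. For each $t$, define a distribution on $\rr$ by
\[
D(t,\cdot):=\partial_x\int_0^tP\,\dd s-\int_0^t\Gamma\,\dd s .
\]
Integrating \eqref{PDEtilt} in time shows that $D_x=R-\widetilde R$. Thus $D(t,\cdot)$ is a $1$-Lipschitz function, and it suffices to prove that $D=0$.

Let a superscript $\delta$ denote convolution in $x$ with a smooth probability density supported in $[-\delta,\delta]$. Then $D^\delta=\int_0^t(P^\delta_x-\Gamma^\delta)\,\dd s$ is bounded on $\rr_T$ and absolutely continuous in $t$. Since $|D-D^\delta|\le\delta$, the function $D$ is bounded too.

Fix $L>0$, and set $\epsilon(t)=\int_0^1(|v(t,u)|-L)_+\,\dd u$ and $E(t)=\int_0^t\epsilon\,\dd s$. Then
\begin{equation}\label{struct}
PD_x\ge\ua D_x^2,\qquad|P|\le\oa|D_x|,\qquad|\Gamma|\le\epsilon+L|D_x| .
\end{equation}
Let $\omega(x)=e^{-|x|}$ and $\Delta=(D-E)_+$. We differentiate $\frac13\int\omega\,(D^\delta-E)_+^3\,\dd x$ in time, integrate by parts in $x$, and let $\delta\downarrow0$ by dominated convergence. Together with \eqref{struct} and $|\omega'|\le\omega$, this gives
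\begin{align*}
\frac13\int_\rr\omega\,\Delta(t,\cdot)^3\,\dd x
&=-\int_0^t\!\!\int_\rr\big[2\omega\Delta D_xP+\omega'\Delta^2P+\omega\Delta^2(\Gamma+\epsilon)\big]\dd x\,\dd s\\
&\le\int_0^t\!\!\int_\rr\omega\big[-2\ua\,\Delta D_x^2+(\oa+L)\Delta^2|D_x|\big]\dd x\,\dd s\\
&\le\frac{(\oa+L)^2}{8\ua}\int_0^t\!\!\int_\rr\omega\,\Delta^3\,\dd x\,\dd s .
\end{align*}
By Gr\"onwall's lemma $\Delta=0$, so $D\le E(T)=\int_{Q_T}(|v|-L)_+$. Letting $L\to\infty$ yields $D\le0$. Exchanging the two solutions yields $D\ge0$. \qed

\section{Proof of Proposition \ref{prop_upper}}\label{sec_upper}

For $i\ne k$, the quadratic variation of $X_i-X_k$ grows at rate at least $4\ua$. By the occupation times formula, almost surely the particles are distinct for a.e.\ $t$. At such times $(r_i(t))_{i\le N}$ is a permutation of $(j/N)_{j\le N}$, and the quantile function $Y^N(t,\cdot)$ of $\rho^N(t)$ equals $X_i(t)$ on $(r_i(t)-\frac1N,r_i(t)]$. Hence, for smooth $g$ with $g_t$, $g_x$, $g_{xx}$ bounded, It\^o's formula reads
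\begin{equation}\label{ito}
(\rho^N(s),g(s,\cdot))\Big|_{s=0}^{s=t}=\int_0^t\!\!\int_0^1\big[g_s(s,Y^N)+v^Ng_x(s,Y^N)+A^Ng_{xx}(s,Y^N)\big]\dd u\,\dd s+M^g(t),
\end{equation}
where $M^g$ is a continuous martingale with
\begin{equation}\label{qv}
\langle M^g\rangle(t)=\frac2N\int_0^t\!\!\int_0^1A^Ng_x(s,Y^N)^2\,\dd u\,\dd s .
\end{equation}

\smallskip\noindent\textbf{Proof of Part (a).}
Let $\phi_0(x)=\sqrt{1+x^2}$, and let $\phi_1,\phi_2,\ldots\in C_c^\infty(\rr)$ be dense in $C_0(\rr)$. Write $|\cdot|_{1/3}$ for the norm of the H\"older space $C^{1/3}[0,T]$, and take $g=\phi_k$ in \eqref{ito}.

The initial values $(\rho^N(0),\phi_k)$ are bounded in $N$. By Cauchy--Schwarz, the integral term is bounded in $C^{1/2}[0,T]$ by a constant independent of $N$. By \eqref{qv} and the Dambis--Dubins--Schwarz theorem, $M^{\phi_k}=N^{-1/2}\beta\circ\tau$ for a Brownian motion $\beta$ and a time change $\tau$ with Lipschitz constant at most $2\oa\|\phi_k'\|_\infty^2$. The $C^{1/3}$ norm of $\beta$ on a bounded interval has Gaussian tails, by Fernique's theorem. Given $\ell>0$, we can therefore choose constants $L_k$ such that
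\[
\pp\big(|(\rho^N(\cdot),\phi_k)|_{1/3}>L_k\big)\le e^{-N(\ell+k)}\qquad\text{for all }N\ge1,\ k\ge0 .
\]
Thus $\rho^N$ lies in $\KK_\ell:=\{\gamma:|(\gamma(\cdot),\phi_k)|_{1/3}\le L_k\text{ for all }k\ge0\}$ with probability at least $1-2e^{-N\ell}$.

Paths in $\KK_\ell$ take values in the compact set $\{\alpha:(\alpha,\phi_0)\le L_0\}$. They are equicontinuous for the metric $\sum_{k\ge1}2^{-k}\big(1\wedge|(\alpha-\alpha',\phi_k)|\big)$, which on this compact set is uniformly equivalent to $d_L$. By the Arzel\`a--Ascoli theorem, $\KK_\ell$ is relatively compact.

\smallskip\noindent\textbf{Proof of Part (b).}
If $\gamma_n\to\gamma$ in $\CC$, then for each $t$ the CDFs converge for a.e.\ $x$ and the quantile functions converge for a.e.\ $u$. By dominated convergence, each $\Lambda^v_f$ is continuous on all of $\CC$. Hence $I^v$ is lower semicontinuous.

Given $f\in C_c^\infty(\rr_T)$, take $g(t,x)=\int_x^\infty f(t,y)\,\dd y$, so that $(\alpha,g(t,\cdot))=\int f(t,\cdot)F_\alpha\,\dd x$. Recall that $v^N\to v$ in $L^2(Q_T)$, $A^N\to A$ uniformly, and $\rho^N(0)\to\rho_0$. Comparing \eqref{ito} and \eqref{qv} with \eqref{Phi}, we obtain
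\[
NM^g(T)-\tfrac12N^2\langle M^g\rangle(T)=N\big[\Lambda^v_f(\rho^N)+o(1)\big],
\]
where $o(1)$ is bounded by a deterministic null sequence. The exponential of the left side has expectation one. So, by Markov's inequality,
\[
\pp\big(\Lambda^v_f(\rho^N)>\ell\big)\le e^{-N\ell+o(N)}\qquad\text{for every }\ell\in\rr .
\]
If $\KK$ is compact and $\ell<\inf_\KK I^v$, then finitely many of the open sets $\{\Lambda^v_f>\ell\}$ cover $\KK$. This proves the upper bound for compact sets. By part (a), it extends to closed sets.

\smallskip\noindent\textbf{Proof of Part (c).}
Clearly $I^v\ge0$. If $I^v(\gamma)=0$, then considering small multiples of $f$, of either sign, shows that $\Phi^v_f(\gamma)=0$ for all $f$. In that case $\gamma=\gamma^v$, by Theorem \ref{pde_thm}. The lower semicontinuous function $I^v$ therefore has a positive infimum on the compact set $\overline{\KK_1}\setminus B(\gamma^v,\delta)$. By parts (a) and (b), $\pp(\rho^N\notin B(\gamma^v,\delta))\to0$. \qed

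\section{Proof of Proposition \ref{prop_lower}}\label{sec_lower}

Put $h=(v-b)/\sigma$, so that $\EE(v)=\frac12\int_{Q_T}h^2$. Let $h^N$ be the $N$-step function obtained by averaging $h(t,\cdot)$ over each interval $(\frac{j-1}N,\frac jN]$. Then $h^N\to h$ in $L^2(Q_T)$, and $\int_{Q_T}(h^N)^2\le\int_{Q_T}h^2$. For the system \eqref{sde}, define
\[
M_N(t):=\sum_{i=1}^N\int_0^th^N(s,r_i(s))\,\dd W_i(s).
\]
The ranks form a permutation for a.e.\ $s$, so the quadratic variation is deterministic:
\[
\langle M_N\rangle(T)=N\int_{Q_T}(h^N)^2\le2N\EE(v).
\]
In particular, $\dd\widetilde\pp=\exp\big(M_N(T)-\frac12\langle M_N\rangle(T)\big)\dd\pp$ defines a probability measure. By Girsanov's theorem, under $\widetilde\pp$ the particles solve \eqref{sde_v} with $v^N=b^N+\sigma^Nh^N$, which converges to $v$ in $L^2(Q_T)$. Proposition \ref{prop_upper}(c) thus gives $\widetilde\pp(\rho^N\in B(\gamma^v,\delta))\to1$.

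Under $\widetilde\pp$, the variable $\widetilde M_N:=M_N(T)-\langle M_N\rangle(T)$ is centered, with variance at most $2N\EE(v)$. Hence $\widetilde\pp(\widetilde M_N\le N^{2/3})\to1$. Since $\dd\pp/\dd\widetilde\pp=\exp\big(-\widetilde M_N-\frac12\langle M_N\rangle(T)\big)$, we conclude that
\[
\pp\big(\rho^N\in B(\gamma^v,\delta)\big)\ge e^{-N\EE(v)-N^{2/3}}\;\widetilde\pp\big(\rho^N\in B(\gamma^v,\delta),\ \widetilde M_N\le N^{2/3}\big).
\]
The last probability tends to one, which completes the proof. \qed

\end{document}
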